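\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,ascmac,xcolor,geometry,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\term}[1]{\textcolor{blue}{\textbf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nonexistence of complete contact metric manifolds of uniformly negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

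\begin{document}
\maketitle

\begin{abstract}
We prove that no complete contact metric manifold, of any dimension, has sectional curvature bounded above by a negative constant.
This settles Blair's conjecture for complete metrics of uniformly negative curvature.
No lower curvature bound is assumed, and the upper bound may decay quadratically at infinity.
For bounded nonpositive curvature, uniform negativity on the planes containing the Reeb vector field is enough.
The same statements hold for almost cosymplectic manifolds.
They all follow from a theorem on geodesic foliations of Hadamard manifolds.
\end{abstract}

\noindent\textbf{Keywords.}
Contact metric manifold; Blair's conjecture; negative curvature; geodesic congruence; visibility manifold.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 53C25; Secondary 53D10, 53C12, 53C20.

\tableofcontents

\section{Introduction}
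Every contact form admits an infinite-dimensional family of associated Riemannian metrics \cite{BlairBook}.
Nevertheless, the sign of their curvature appears to be strongly restricted.
Flat contact metric structures exist on $\R^3$ and on the three-torus, but not in dimension five or higher \cite{Blair1976}.
Blair conjectured that, apart from the flat three-dimensional examples, every contact metric manifold has some positive sectional curvature \cite{BlairBook,Blair2019}.

Negative curvature has been excluded in three situations.
Constant negative curvature is impossible by the results of Olszak \cite{Olszak1979} and of Blair and Sharma \cite{BlairSharma}.
Homogeneous examples were excluded by Lotta \cite{Lotta}.
Closed examples do not exist because a closed negatively curved manifold has no $C^1$ foliation by geodesics, a theorem of Zeghib \cite{Zeghib} whose relevance was pointed out by Rukimbira \cite{Rukimbira}.
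On the other hand, Krouglov \cite{Krouglov}, who also proved the conjecture for a class of closed three-manifolds, constructed a contact metric on $\R^3$ that is negatively curved near the origin.
Thus a global hypothesis is necessary, and completeness is the natural one.
Etnyre, Komendarczyk and Massot \cite{EKM} showed that a complete nonpositively curved contact metric three-manifold is universally tight.
As far as we know, it has remained open whether a complete contact metric manifold can have pinched negative curvature, in any dimension.

In this paper, we show that it cannot, even without a lower curvature bound.
We do not settle the conjecture for all complete metrics of nonpositive curvature.

Our strategy has parallels with Matsuno's classification of noncompact trans-Sasakian $\eta$-Einstein three-manifolds \cite{Matsuno}.
There, compactness is replaced by completeness of the characteristic flow.
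The Riccati equation along entire orbits restricts the optical scalars, the universal cover becomes a trivial $\R$-bundle over the orbit space, and the remaining global argument takes place on that space.
The flows in \cite{Matsuno} are shear-free, so a conformal structure descends to the orbit space.
For a negatively curved contact metric, the Riccati equation forces the shear to be nondegenerate, and what descends is a pair of transverse foliations.
We show that these foliations confine the endpoints of all orbits to a closed nowhere dense subset of the sphere at infinity.
This is impossible for orbits that fill the manifold.

Several ingredients have precedents.
The stable and unstable bundles are constructed as for geodesic flows \cite{Eberlein}, and such directions were studied on contact metric manifolds in \cite{Blair1998,Hozoori}.
The idea of regarding a geodesic foliation as a hyperbolic subsystem of the geodesic flow, and of exploiting its product structure, is Zeghib's \cite{Zeghib}.
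Here we have neither a cocompact group nor recurrence, and the local product structure is not uniform.
In dimension three, we use the relation between cross ratio and symplectic area \cite{Otal}, in a way modelled on Barbot's proof that contact Anosov flows are $\R$-covered \cite{Barbot}.

\subsection{Summary of the results}
All manifolds are smooth, connected and without boundary.
We write $\sec$ for the sectional curvature, $r$ for the distance from a fixed point, and $|R|$ for the pointwise maximum of $|g(R(v_1,v_2)v_3,v_4)|$ over unit vectors.
For a complete Riemannian manifold $(M,g)$ with a unit vector field $\xi$, consider the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\sec\leq-K(r)$, where $K$ is positive, continuous and nonincreasing, and
\[
 \int_0^\infty rK(r)\,\dd r=\infty.
\]
\item $\sec<0$, and the universal cover is a visibility manifold.
\item $\sec\leq0$, and there is a constant $c>0$ such that $\sec(\xi,v)\leq-c(1+|R|)$ for every nonzero $v\perp\xi$.
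\end{enumerate}
Condition (C1) includes $\sec\leq-c$ and $\sec\leq-c/(1+r^2)$.
Condition (C3) holds if the curvature is bounded and nonpositive and $\sec(\xi,\cdot)$ is bounded above by a negative constant.

Our main result is that no complete contact metric manifold and no complete almost cosymplectic manifold satisfies any of these conditions (Theorem~\ref{thm:main}).

It is deduced from a statement on geodesic unit vector fields $\xi$ on Hadamard manifolds (Theorem~\ref{thm:congruence}).
Suppose that $\sec(\xi,\cdot)<0$, that the symmetric part of $\nabla\xi$ is nondegenerate and indefinite on $\xi^\perp$, and that distant orbits subtend small angles.
Then the dimension is three and the twist of $\xi$ takes both signs.
Appendix~\ref{app:criteria} derives the hypothesis on angles from each of (C1)--(C3).
Appendix~\ref{app:facts} collects the standard facts that we use.

\section{Preliminaries}
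\subsection{Geodesic congruences and the Riccati equation}
A \term{geodesic congruence} on a Riemannian manifold $(M,g)$ is a smooth unit vector field $\xi$ with $\nabla_\xi\xi=0$.
Put $\eta=g(\xi,\cdot)$ and $D=\ker\eta$, and let $\Phi_t$ be the flow of $\xi$.
The flow is complete whenever $g$ is complete.
Define an endomorphism of $D$ by $Av=\nabla_v\xi$, and let $S=\frac12(A+A^T)$.
With the convention $\dd\eta(v,w)=v\eta(w)-w\eta(v)-\eta([v,w])$, we have
\[
 \iota_\xi\dd\eta=0,\qquad \dd\eta(v,w)=g((A-A^T)v,w)\quad(v,w\in D).
\]
Hence $\Phi_t$ preserves $\eta$ and $D$.
A prime denotes $\nabla_\xi$.
The endomorphism $A$ satisfies the Riccati equation
\begin{equation}
 A'+A^2+R(\cdot,\xi)\xi=0.
 \label{eq:riccati}
\end{equation}
For $v\in D$, the field $J(t)=\dd\Phi_t(v)$ is a Jacobi field in $D$ with $J'=AJ$.
Writing $Q(v)=g(Sv,v)$, we obtain
\begin{equation}
 \frac12\frac{\dd}{\dd t}|J|^2=Q(J),\qquad
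 \frac{\dd}{\dd t}Q(J)=|J'|^2-g(R(J,\xi)\xi,J).
 \label{eq:monotone}
\end{equation}

\begin{definition}
A geodesic congruence is of \term{saddle type} if $S$ is nondegenerate and indefinite at every point.
We then denote by $k\geq1$ and $l\geq1$ the numbers of negative and positive eigenvalues of $S$, which are constant.
\end{definition}

In dimension three, with $D$ oriented, the \term{twist} $\omega$ is defined by requiring $\dd\eta|_D$ to be $2\omega$ times the area form.
In the Newman--Penrose notation of \cite{Matsuno}, the eigenvalues of $S$ are $\Theta\pm|\sigma|$.
Saddle type thus means that the shear dominates the expansion: $|\sigma|>|\Theta|$.

\subsection{Some properties of contact metric manifolds}
Let $(M^{2n+1},\varphi,\xi,\eta,g)$, $n\geq1$, be an almost contact metric manifold, and put $\Omega(v,w)=g(v,\varphi w)$.
We consider structures satisfying
\begin{equation}
 \dd\eta=2\epsilon\Omega,\qquad \dd\Omega=0,\qquad \epsilon\in\{0,1\}.
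 \label{eq:structure}
\end{equation}
The structure is \term{contact metric} if $\epsilon=1$ and \term{almost cosymplectic} if $\epsilon=0$.
The identities in the next lemma are well known \cite{BlairBook,Olszak1981}, and we include their short proof.

\begin{lemma}
\label{lem:shear}
Assume \eqref{eq:structure}.
Then $\xi$ is a geodesic congruence, $S$ anticommutes with $\varphi$, and every unit vector $v\in D$ satisfies
\begin{equation}
 |Sv|^2=\epsilon-\tfrac12\{\sec(\xi,v)+\sec(\xi,\varphi v)\}.
 \label{eq:shear}
\end{equation}
In particular, $|A|\leq2\sqrt{1+|R|}$ in the operator norm.
If $\sec(\xi,\cdot)<0$, then $\xi$ is of saddle type with $k=l=n$.
\end{lemma}

\begin{proof}
Since $|\xi|=1$ and $\iota_\xi\dd\eta=0$, we have $\nabla_\xi\xi=0$.
Put $I=-\varphi|_D$, so that $\Omega(v,w)=g(Iv,w)$ and $A=S+\epsilon I$.
Cartan's formula gives $\mathcal L_\xi\Omega=0$, that is,
\[
 0=I'+IA+A^TI=I'+(IS+SI).
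\]
The first term on the right anticommutes with $I$, and the second commutes with $I$.
Therefore both vanish.
Equation~\eqref{eq:riccati} becomes $S'+S^2-\epsilon+R(\cdot,\xi)\xi=0$, where $S'$ anticommutes with $I$ and $S^2$ commutes with $I$.
Adding the values of the associated quadratic form on $v$ and $Iv$ gives \eqref{eq:shear}.
The bound on $A$ follows.
If $\sec(\xi,\cdot)<0$, then $S$ is invertible, and $I$ interchanges its positive and negative eigenspaces.
\end{proof}

\section{Geodesic congruences on universal covers}
\label{sec:covers}
Let $X$ be a Hadamard manifold of dimension $d+1\geq3$.
Fix $o\in X$, and let $r=d(o,\cdot)$.
The sphere at infinity $\partial X\cong S^d$ is identified with the unit sphere of $T_oX$.

\begin{definition}
A geodesic congruence on $X$ is \term{visually small} if its orbits $\gamma$ satisfy
\[
 \sup_{x,x'\in\gamma}\angle_o(x,x')\longrightarrow0\qquad\text{as }d(o,\gamma)\to\infty.
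\]
\end{definition}

The goal of this section is the following theorem.

\begin{screen}
\begin{theorem}
\label{thm:congruence}
Let $\xi$ be a visually small geodesic congruence of saddle type on a Hadamard manifold $X$ of dimension $d+1\geq3$, and assume $\sec(\xi,\cdot)<0$.
Then $d=2$, and the twist of $\xi$ takes both positive and negative values.
\end{theorem}
\end{screen}

The hypotheses of the theorem are in force throughout the section.
They are unchanged when $\xi$ is replaced by $-\xi$, which interchanges $k$ and $l$.

\subsection{The orbit space}
Along every orbit, $r^2$ has second derivative at least $2$.
Hence
\[
 B:=\{x\in X:\xi(r^2)=0\}
\]
is a closed smooth hypersurface, transverse to $\xi$, which meets each orbit exactly at its point nearest to $o$.
The map $(p,t)\mapsto\gamma_p(t):=\Phi_t(p)$ is a diffeomorphism $B\times\R\to X$.
We regard $B$ as the orbit space and write $\pi:X\to B$ for the projection.
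The manifold $B$ is contractible, and $p\mapsto d(o,\gamma_p)$ is a proper function on it.
Since the flow preserves $\eta$, we have
\[
 \eta=\dd t+\alpha,\qquad \alpha\in\Omega^1(B).
\]
Every $C^1$ curve in $B$ has \term{horizontal lifts} tangent to $D$, obtained by integrating $\dd t=-\alpha$.
For $v\in T_pB$, let $J_v(t)$ be the vector of $D$ at $\gamma_p(t)$ that projects to $v$.
These are the Jacobi fields appearing in \eqref{eq:monotone}.

\begin{lemma}
\label{lem:splitting}
The sets
\begin{align*}
 E^s&=\{v\in TB:Q(J_v(t))\leq0\text{ for all }t\},\\
 E^u&=\{v\in TB:Q(J_v(t))\geq0\text{ for all }t\}
\end{align*}
are continuous subbundles of ranks $k$ and $l$.
For every $t$, the form $v\mapsto Q(J_v(t))$ is negative definite on $E^s$ and positive definite on $E^u$.
In particular, $TB=E^s\oplus E^u$.
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, $Q(J_v(t))$ is strictly increasing for $v\neq0$, and $|J_v|^2$ is convex.
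Thus $v\in E^s_p$ if and only if $J_v$ is bounded on $[0,\infty)$, so $E^s_p$ is a linear subspace.
Strict monotonicity shows that $Q(J_v(t))<0$ for every nonzero $v\in E^s_p$ and every $t$.
Hence $\dim E^s_p\leq k$.

For each $T$, choose a $k$-dimensional subspace $V_T\subset T_pB$ on which $Q(J_v(T))\leq0$.
Then $Q(J_v(t))\leq0$ on $V_T$ for all $t\leq T$.
Any limit of $V_T$ in the Grassmannian as $T\to\infty$ lies in $E^s_p$.
Therefore $\dim E^s_p=k$.
The set $E^s$ is closed in $TB$ and its fibers have constant dimension, so it is a continuous subbundle.
For $E^u$, replace $\xi$ by $-\xi$.
\end{proof}

Define the continuous \term{endpoint maps}
\[
 e_\pm(p):=\gamma_p(\pm\infty),\qquad
 e:=(e_-,e_+):B\longrightarrow(\partial X\times\partial X)\setminus\Delta,
\]
where $\Delta$ is the diagonal.

\begin{lemma}
\label{lem:endpoints}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
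\item The map $e$ is injective and proper. Hence it is a homeomorphism onto a closed subset of $(\partial X\times\partial X)\setminus\Delta$.
\item The set $e_-(B)\cup e_+(B)$ is dense in $\partial X$.
\item The map $e_+$ is constant along $C^1$ curves tangent to $E^s$, and $e_-$ is constant along $C^1$ curves tangent to $E^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i)\\
Two distinct orbits with the same endpoints would bound a flat strip, contrary to $\sec(\xi,\cdot)<0$.
If $p_j$ leaves every compact subset of $B$, then $\angle_o(e_-(p_j),e_+(p_j))\to0$ by visual smallness.
Thus $e$ is proper.

Proof of (ii)\\
Given $\zeta\in\partial X$, take points $x_j=\gamma_{p_j}(t_j)$ converging to $\zeta$.
If a subsequence of $p_j$ leaves every compact set, then $\angle_o(x_j,e_+(p_j))\to0$ along it, so $e_+(p_j)\to\zeta$.
Otherwise we may assume that $p_j\to p$ and $t_j\to\pm\infty$, and then $\zeta=e_\pm(p)$.

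Proof of (iii)\\
Let $c$ be a horizontal lift of a compact $C^1$ curve tangent to $E^s$.
By \eqref{eq:monotone}, the length of $\Phi_t\circ c$ is nonincreasing in $t$.
Hence the orbits through the points of $c$ are forward asymptotic.
The statement for $e_-$ is symmetric.
\end{proof}

\subsection{Product structure}
The bundles $E^s$ and $E^u$ are only continuous.
Convexity of the distance function takes the place of the uniqueness theorem for ordinary differential equations.

\begin{lemma}
\label{lem:product}
Every $p\in B$ has an open neighborhood $U$ and a homeomorphism $\chi:\mathbb B^k\times\mathbb B^l\to U$ from a product of open balls with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The point $e_-(\chi(x,y))$ depends only on $x$, and $e_+(\chi(x,y))$ depends only on $y$. Both dependences are injective. In particular,
\begin{equation}
 e(U)=e_-(U)\times e_+(U).
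 \label{eq:product}
\end{equation}
\item The sets $\chi(\mathbb B^k\times\{y\})$ and $\chi(\{x\}\times\mathbb B^l)$ are $C^1$ submanifolds tangent to $E^s$ and $E^u$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $E^s_p$ and $E^u_p$ with subspaces of $D_p$.
For small $\delta>0$, the map $(x,y)\mapsto\pi(\exp_p(x+y))$ defines coordinates on $B$ with domain
\[
 W=\{(x,y)\in E^s_p\times E^u_p:|x|<2\delta,\ |y|<2\delta\}.
\]
After decreasing $\delta$, the space $E^s$ at $(x,y)$ is the graph of a linear map $L(x,y):E^s_p\to E^u_p$ of norm at most $1/10$, and similarly for $E^u$.

We claim that, for small $\delta$, distinct points of $W$ with the same $x$ have distinct images under $e_+$.
Let $z,z'\in X$ be the corresponding points $\exp_p(x+y)$ and $\exp_p(x+y')$, and let $c$ be the unit-speed geodesic from $z$ to $z'$.
As $\delta\to0$, the tangent vectors of $c$ approach the unit sphere of $E^u_p$ uniformly.
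Since $Q$ is positive definite on $E^u_p$, we have $g(\nabla_{\dot c}\xi,\dot c)>0$ for small $\delta$.
The first variation formula gives
\[
 \left.\frac{\dd}{\dd t}\right|_{t=0}d(\Phi_tz,\Phi_tz')
 =\int g(\nabla_{\dot c}\xi,\dot c)\,\dd s>0.
\]
This distance is convex in $t$, so it is unbounded as $t\to+\infty$.
The claim follows.
In the same way, distinct points with the same $y$ have distinct images under $e_-$.

Fix $y_0$ with $|y_0|<\delta$.
For $|x|<2\delta$, Peano's theorem provides a solution of
\[
 \dot y(s)=L(sx,y(s))x,\qquad y(0)=y_0
\]
on $[0,1]$, because $|y(s)-y_0|\leq\delta/5$ keeps the curve inside $W$.
By Lemma~\ref{lem:endpoints}(iii), $e_+(x,y(1))=e_+(0,y_0)$.
By the claim, this equation determines $F(x):=y(1)$ uniquely.
Solve the same equation over short segments starting from $(x,F(x))$.
By uniqueness, the solutions stay on the graph of $F$.
Hence $F$ is continuous and has directional derivatives $L(x,F(x))v$.
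Therefore $F$ is $C^1$ and $(1/10)$-Lipschitz, and its graph is tangent to $E^s$.
Likewise, for $|x_0|<\delta$, the set $\{e_-=e_-(x_0,0)\}\cap W$ is the graph $x=H(y)$ of a $(1/10)$-Lipschitz $C^1$ map, tangent to $E^u$.

The map $(x,y)\mapsto(H(y),F(x))$ is a contraction of $\{|x|,|y|\leq3\delta/2\}$.
Let $\chi(x_0,y_0)$ be its fixed point.
It lies on both graphs, so
\[
 e(\chi(x_0,y_0))=\bigl(e_-(x_0,0),e_+(0,y_0)\bigr).
\]
By the claim and Lemma~\ref{lem:endpoints}(i), $\chi$ is injective and continuous.
Invariance of domain shows that $\chi$ is a homeomorphism onto an open neighborhood of $p=\chi(0,0)$, and that its slices are open subsets of the above graphs.
\end{proof}

We call $\chi$ a \term{product chart}.
By Lemma~\ref{lem:product}, each nonempty level set of $e_+$ is a $k$-dimensional $C^1$ submanifold that is closed in $B$.
Its component through $p$ is the \term{stable leaf} $L^s(p)$.
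The \term{unstable leaf} $L^u(p)$ is defined in the same way from $e_-$.

By Lemma~\ref{lem:endpoints}(i), $e_-$ maps $L^s(p)$ homeomorphically onto a closed subset of $\partial X\setminus\{e_+(p)\}$.
Consequently,
\begin{equation}
 \Sigma(p):=\overline{e_-(L^s(p))}=
 \begin{cases}
 e_-(L^s(p)),&L^s(p)\text{ compact},\\
 e_-(L^s(p))\cup\{e_+(p)\},&L^s(p)\text{ noncompact}.
 \end{cases}
 \label{eq:Sigma}
\end{equation}
Since $k<d$, the closed set $\Sigma(p)$ is nowhere dense in $\partial X$.

The next lemma shows that the product structure can be continued until two endpoints collide.

\begin{lemma}
\label{lem:rectangle}
Let $a:[0,1]\to L^s(p)$ and $b:[0,1]\to L^u(p)$ be paths starting at $p$.
Assume that $e_-(a(s))\neq e_+(b(t))$ for all $s,t\in[0,1]$.
Then there is a continuous map $P:[0,1]^2\to B$ such that
\[
 e(P(s,t))=\bigl(e_-(a(s)),e_+(b(t))\bigr).
\]
In particular, $P(s,0)=a(s)$, $P(0,t)=b(t)$, and $P(s,t)\in L^s(b(t))\cap L^u(a(s))$.
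\end{lemma}

\begin{proof}
Let $Z$ be the set of $(s,t)$ for which $(e_-(a(s)),e_+(b(t)))\in e(B)$.
By the hypothesis and Lemma~\ref{lem:endpoints}(i), $Z$ is closed, and the formula defines a continuous map $P$ on $Z$.
The set $Z$ contains $[0,1]\times\{0\}$ and $\{0\}\times[0,1]$.
Let $t_0$ be the largest number with $[0,1]\times[0,t_0]\subset Z$, and suppose that $t_0<1$.

Choose $0=s_0<\dots<s_N=1$ so that each $P([s_i,s_{i+1}]\times\{t_0\})$ lies in the image $U_i$ of a product chart.
We show by induction on $i$ that $[0,s_i]\times[t_0,t_0+\delta]\subset Z$ for some $\delta>0$.
This holds for $i=0$.
If it holds for $i$, continuity lets us decrease $\delta$ so that $P(s_i,t)\in U_i$ for $t_0\leq t\leq t_0+\delta$.
Then $e_+(b(t))\in e_+(U_i)$ for these $t$, and $e_-(a(s))\in e_-(U_i)$ for $s_i\leq s\leq s_{i+1}$.
Equation~\eqref{eq:product} gives the statement for $i+1$.
The case $i=N$ contradicts the choice of $t_0$.
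\end{proof}

\subsection{Higher-dimensional case}
In dimension at least four, collisions of endpoints can be avoided.

\begin{proposition}
\label{prop:higher}
If $k\geq2$, then $\Sigma(p)$ is independent of $p\in B$.
\end{proposition}

\begin{proof}
By definition, $\Sigma$ is constant on each stable leaf.
In view of the product charts and the connectedness of $B$, it suffices to show that $\Sigma(p)=\Sigma(q)$ when $p$ and $q$ are joined by an injective path $b$ in an unstable leaf, with $b(0)=p$ and $b(1)=q$.

The map $e_+$ is injective on unstable leaves.
Hence $C:=e_+(b([0,1]))$ is an arc in $\partial X$ having $e_+(p)$ as an endpoint.
It does not contain $e_-(p)$, because $e_-(p)=e_-(b(t))\neq e_+(b(t))$.
Put
\[
 F:=\{z\in L^s(p):e_-(z)\in C\}.
\]
This set is closed in $L^s(p)$ and does not contain $p$.
The map $e_-$ identifies it with a closed subset of $C\setminus\{e_+(p)\}\cong(0,1]$.
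By Lemma~\ref{lem:nonseparation}, $L^s(p)\setminus F$ is path-connected and dense in $L^s(p)$.

Given $z\in L^s(p)\setminus F$, join $p$ to $z$ by a path $a$ in $L^s(p)\setminus F$.
Lemma~\ref{lem:rectangle} produces a point $P(1,1)\in L^s(q)$ with $e_-(P(1,1))=e_-(z)$.
Taking closures, we obtain $\Sigma(p)\subset\Sigma(q)$.
Interchanging $p$ and $q$ gives equality.
\end{proof}

\subsection{Three-dimensional case}
Now let $d=2$, so that $k=l=1$ and $B$ is a plane.
The leaves are curves, and collisions cannot be avoided in this way.
Instead, the sign of the twist excludes them in two of the four quadrants at each point.

In this subsection, we assume that the twist does not take both signs.
Orient $B$ so that $\dd\alpha\geq0$.
Orient the line bundles $E^s$ and $E^u$ so that $E^s\oplus E^u$ has this orientation.
A nowhere vanishing continuous vector field on the plane has no closed $C^1$ orbit.
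Hence every leaf is a properly embedded oriented line.
The point $p$ divides $L^s(p)$ into a positive and a negative closed half-leaf, denoted by $H^+(p)$ and $H^-(p)$.

Let $\beta_\zeta$ be the Busemann function of $\zeta\in\partial X$ that vanishes at $o$.
The function $\beta_{e_-(p)}+\beta_{e_+(p)}$ is convex and its gradient vanishes along $\gamma_p$.
Thus
\[
 G(p):=-\bigl(\beta_{e_-(p)}+\beta_{e_+(p)}\bigr)\big|_{\gamma_p}
 =\max_X\bigl(-\beta_{e_-(p)}-\beta_{e_+(p)}\bigr)
\]
is well defined.
It is a continuous function on $B$, equal to twice the Gromov product of the endpoints.

\begin{lemma}
\label{lem:area}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $e_-(p_j)$ and $e_+(p_j)$ converge to the same point, then $G(p_j)\to\infty$.
\item In Lemma~\ref{lem:rectangle}, suppose that $a$ and $b$ are injective, and that both run in the positive direction or both run in the negative direction. Then
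\[
 G(P(1,1))\leq G(a(1))+G(b(1))-G(p).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i)\\
Fix $T>0$, and let $y_j^\pm$ be the point at distance $T$ from $o$ on the ray to $e_\pm(p_j)$.
Evaluating the Busemann functions at $y_j^+$ gives $G(p_j)\geq2T-d(y_j^-,y_j^+)$.
The last term tends to zero, and $T$ is arbitrary.

Proof of (ii)\\
Define functions on $X$ by
\[
 t_+(x)=-\beta_{e_+(\pi(x))}(x),\qquad t_-(x)=\beta_{e_-(\pi(x))}(x).
\]
Both increase at unit rate along the flow, and $t_+-t_-=G\circ\pi$.
Over a stable leaf, $e_+$ has a constant value $\zeta$, and $\nabla\beta_\zeta=-\xi$.
Hence $t_+$ is constant along horizontal lifts of stable arcs.
Similarly, $t_-$ is constant along horizontal lifts of unstable arcs, so the change of $t_+$ along such a lift equals the change of $G$.

The map $P$ is an embedding of the square, and the four sides of its image are $C^1$ arcs in leaves.
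Let $\Gamma$ be the boundary loop passing through $P(0,0)$, $P(1,0)$, $P(1,1)$, $P(0,1)$ in this order.
By the assumption on directions, $\Gamma$ is positively oriented.
Along a horizontal lift of $\Gamma$, the total change of $t_+$ is
\[
 G(P(1,1))-G(P(1,0))+G(P(0,0))-G(P(0,1)).
\]
The lift starts and ends on the same orbit, so this is also the change of the coordinate $t$.
By Stokes' theorem, the latter equals
\[
 -\int_\Gamma\alpha=-\int_{P([0,1]^2)}\dd\alpha\leq0.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:quadrant}
Suppose that $q$ is reached from $p$ by moving along $L^u(p)$ in the positive direction.
Then
\[
 e_-(H^+(p))\subset e_-(H^+(q)),\qquad e_-(H^-(q))\subset e_-(H^-(p)).
\]
\end{lemma}

\begin{proof}
Let $b$ be an injective path from $p$ to $q$ in $L^u(p)$, and let $a$ be an injective path in $H^+(p)$ starting at $p$.
We claim that $e_-(a(s))\neq e_+(b(t))$ for all $s,t$.
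Otherwise, choose $(s_0,t_0)$ minimizing $s+t$ on the compact set where equality holds.
The two endpoints of an orbit are distinct, so $s_0,t_0>0$.
For $0<s<s_0$ and $0<t<t_0$, Lemma~\ref{lem:rectangle} applies to $a|_{[0,s]}$ and $b|_{[0,t]}$.
Lemma~\ref{lem:area}(ii) gives
\[
 G(P(s,t))\leq G(a(s))+G(b(t))-G(p),
\]
and the right-hand side is bounded.
As $(s,t)\to(s_0,t_0)$, both endpoints of $P(s,t)$ tend to $e_-(a(s_0))$.
This contradicts Lemma~\ref{lem:area}(i) and proves the claim.

Thus $P$ is defined on the whole square.
For each $t$, the path $P(\cdot,t)$ is injective and lies in $L^s(b(t))$.
Product charts show that its direction is locally constant in $t$, so it is always positive.
Hence $P(1,1)\in H^+(q)$, and $e_-(P(1,1))=e_-(a(1))$.
This proves the first inclusion.
For the second, start at $q$ and reverse both directions.
\end{proof}

\begin{proposition}
\label{prop:three}
If $d=2$ and the twist does not take both signs, then $\Sigma(p)$ is independent of $p\in B$.
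\end{proposition}

\begin{proof}
Put $C^\pm(p):=e_-(H^\pm(p))\cup\{e_+(p)\}$.
By properness of $e$, each of these sets is an arc from $e_-(p)$ to $e_+(p)$ and is the closure of $e_-(H^\pm(p))$.
We have $\Sigma(p)=C^+(p)\cup C^-(p)$.

Let $b$ be an injective path in an unstable leaf, running in the positive direction from $p$ to $q$, and put $C=e_+(b([0,1]))$.
Lemma~\ref{lem:quadrant} gives $C^+(b(t))\subset C^+(q)$ for every $t$.
Hence $C^+(p)\cup C\subset C^+(q)$.
The left-hand side is connected and contains both endpoints, $e_-(q)=e_-(p)$ and $e_+(q)$, of the arc $C^+(q)$.
Therefore
\[
 C^+(q)=C^+(p)\cup C,\qquad\text{and similarly}\qquad C^-(p)=C^-(q)\cup C.
\]
It follows that $\Sigma(q)=C^+(p)\cup C\cup C^-(q)=\Sigma(p)$.
Thus $\Sigma$ is constant along both foliations, and hence on $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Suppose that the conclusion fails.
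If $d\geq3$, we may assume $k\geq2$ after replacing $\xi$ by $-\xi$.
By Proposition~\ref{prop:higher} or Proposition~\ref{prop:three}, all the sets $\Sigma(p)$ coincide with one closed nowhere dense set $\Sigma\subset\partial X$.
In particular, $e_-(B)\subset\Sigma$.

If a stable leaf $L$ were compact, then $e_-|_L:L\to\Sigma$ would be a homeomorphism by \eqref{eq:Sigma}.
The map $(e_-|_L)^{-1}\circ e_-$ would retract the contractible manifold $B$ onto $L$.
This is impossible because $H_k(L;\Z_2)\neq0$ and $k\geq1$.
Hence every stable leaf is noncompact, and \eqref{eq:Sigma} gives $e_+(B)\subset\Sigma$.
Thus $e_-(B)\cup e_+(B)$ is nowhere dense, contrary to Lemma~\ref{lem:endpoints}(ii).
\end{proof}

\section{Contact metric manifolds of negative curvature}
We now apply Theorem~\ref{thm:congruence} to the characteristic vector field.

\begin{screen}
\begin{theorem}
\label{thm:main}
Let $(M^{2n+1},\varphi,\xi,\eta,g)$, $n\geq1$, be a complete contact metric manifold or a complete almost cosymplectic manifold.
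Then none of the conditions \textup{(C1)}, \textup{(C2)}, \textup{(C3)} holds.
In particular, the sectional curvature of $M$ is not bounded above by a negative constant.
\end{theorem}
\end{screen}

\begin{proof}
Suppose that one of the conditions holds, and lift the structure to the universal cover $X$.
Then $X$ is a Hadamard manifold and $\sec(\xi,\cdot)<0$.
By Lemma~\ref{lem:shear}, $\xi$ is a geodesic congruence of saddle type.
We check that it is visually small.

\medskip
\noindent\textbf{(i) Case (C1).}\\
Let $o$ be a lift of the base point.
The covering map does not increase distances and $K$ is nonincreasing, so (C1) also holds on $X$.
Proposition~\ref{prop:decay} applies.

\medskip
\noindent\textbf{(ii) Case (C2).}\\
Visual smallness is contained in the definition of a visibility manifold.

\medskip
\noindent\textbf{(iii) Case (C3).}\\
By Lemma~\ref{lem:shear}, Proposition~\ref{prop:directional} applies.

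\medskip
Theorem~\ref{thm:congruence} now shows that $n=1$ and that the twist takes both signs.
However, \eqref{eq:structure} says that the twist is the constant $\epsilon$ when $D$ is oriented by $\Omega$.
\end{proof}

In dimension three, the twist need not be constant.

\begin{corollary}
Let $M$ be a complete Riemannian three-manifold satisfying \textup{(C1)} or \textup{(C2)}, and let $\xi$ be a divergence-free geodesic congruence on $M$.
Then the twist of its lift to the universal cover takes both signs.
\end{corollary}

\begin{proof}
We have $\tr S=0$.
The trace of \eqref{eq:riccati} gives $\tr S^2\geq\tr A^2=-\Ric(\xi,\xi)>0$.
Hence $\xi$ is of saddle type.
It is visually small on the universal cover, as in the preceding proof, so Theorem~\ref{thm:congruence} applies.
\end{proof}

\begin{remark}
Krouglov's local example \cite{Krouglov} shows that completeness cannot be removed from Theorem~\ref{thm:main}.
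The assumption $\sec\leq0$ cannot be removed from (C3) either.
Indeed, there are homogeneous contact metric $(\kappa,0)$-spaces with $\kappa<0$ \cite{BKP,Boeckx}, and on them $\sec(\xi,\cdot)=\kappa$.
\end{remark}

\section{Conclusions and discussions}
We proved that a complete contact metric cannot have uniformly negative sectional curvature.
This extends the known results for closed, homogeneous and constant curvature manifolds of negative curvature to all complete manifolds with such a bound, in every dimension.
The contact metric condition entered only through the signature of $S$, the sign of the twist in dimension three, and, under (C3), a bound on $\nabla\xi$.

The case of complete metrics that are only nonpositively curved is not settled here.
Even for $\sec<0$, our argument needs the properness of the endpoint map, which fails for the flat structure on $\R^3$.
Theorem~\ref{thm:congruence} does restrict any remaining negatively curved example.
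Its universal cover must contain Reeb orbits that escape to infinity while subtending an angle bounded away from zero.
Moreover, by (C1), the manifold must contain a divergent sequence of tangent planes along which $r^2\sec$ tends to zero.

\appendix

\section{Criteria for visual smallness}
\label{app:criteria}
The first criterion is of the type considered by Eberlein and O'Neill \cite{EO}.

\begin{proposition}
\label{prop:decay}
Let $X$ be a Hadamard manifold satisfying \textup{(C1)} with $r=d(o,\cdot)$.
A complete geodesic at distance $T>0$ from $o$ subtends at $o$ an angle of at most
\[
 \pi\Bigl(1+\int_0^TrK(r)\,\dd r\Bigr)^{-1}.
\]
In particular, every geodesic congruence on $X$ is visually small.
\end{proposition}

\begin{proof}
Let $f''=Kf$ with $f(0)=0$ and $f'(0)=1$.
Then $f(r)\geq r$, the derivative $f'$ is increasing, and $f'(T)\geq1+\int_0^TrK(r)\,\dd r$.
By the Hessian and Rauch comparison theorems \cite{GreeneWu},
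\[
 \Hess r\geq\frac{f'(r)}{f(r)}(g-\dd r^2),
\]
and the radial projection to the unit sphere of $T_oX$ has differential of norm at most $1/f(r)$.

Let $\psi\in(0,\pi)$ be the angle between the geodesic and $\nabla r$.
Since $\dot r=\cos\psi$, the Hessian inequality gives $-\dot\psi\geq(f'/f)\sin\psi$.
The radial projection of the geodesic therefore has speed at most
\[
 \frac{\sin\psi}{f(r)}\leq\frac{-\dot\psi}{f'(T)}.
\]
Its length is at most $\pi/f'(T)$.
\end{proof}

\begin{proposition}
\label{prop:directional}
Let $\xi$ be a geodesic congruence on a Hadamard manifold satisfying \textup{(C3)} and $|A|\leq2\sqrt{1+|R|}$.
Then $\xi$ is visually small.
\end{proposition}

\begin{proof}
Put $\mu=\sqrt{1+|R|}$.
By (C3) and the multilinearity of $R$, there is $\delta\in(0,1/2)$, depending only on $c$, such that
\begin{equation}
 g(R(v,w)w,v)\leq-\tfrac c2\mu^2
 \qquad\text{if }|w|=1,\ v\perp w,\ |v-\xi|\leq2\delta.
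 \label{eq:nearby}
\end{equation}
Here we used that these conditions imply $|g(\xi,w)|\leq2\delta$.

Fix an orbit $\gamma$.
Let $\nu(s)$, $s\geq0$, be a unit-speed geodesic leaving $\gamma$ orthogonally.
Let $Y\perp\dot\nu$ be a Jacobi field along $\nu$ with $Y(0)=\xi$ and $\dot Y(0)\perp\xi$.
The function $|Y|$ is convex, with value $1$ and derivative $0$ at $s=0$.
We claim that
\begin{equation}
 \frac{\dd}{\dd s}|Y|\geq m:=\min\Bigl\{\frac{c\delta}8,\delta\Bigr\}
 \qquad(s\geq\delta/2).
 \label{eq:growth}
\end{equation}

Choose $s_0\leq\delta/2$ with $\int_0^{s_0}2\mu(\nu(s))\,\dd s=\delta$, and put $E=\int_0^{s_0}|\dot Y|^2\dd s$.
We have $|Y(s_0)|\leq1+\sqrt{s_0E}$ and
\[
 g(Y,\dot Y)(s_0)=E-\int_0^{s_0}g(R(Y,\dot\nu)\dot\nu,Y)\,\dd s.
\]
If $s_0E\leq\delta^2$, then on $[0,s_0]$ both $Y$ and $\xi$ stay within $\delta$ of the parallel transport of $Y(0)$.
By \eqref{eq:nearby} and the Cauchy--Schwarz inequality,
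\[
 g(Y,\dot Y)(s_0)\geq\frac c2\int_0^{s_0}\mu^2\dd s
 \geq\frac{c\delta^2}{8s_0}\geq\frac{c\delta}4,
\]
while $|Y(s_0)|\leq2$.
If $s_0E>\delta^2$, the derivative of $|Y|$ at $s_0$ is at least
\[
 \frac E{1+\sqrt{s_0E}}\geq\frac{\delta^2}{s_0(1+\delta)}\geq\delta.
\]
In both cases, convexity gives \eqref{eq:growth}.

Now take a unit-speed geodesic segment on which the distance $\rho$ from $\gamma$ is at least $\delta/2$.
Let $\gamma(\tau)$ be its nearest-point projection to $\gamma$.
The perpendiculars from the segment to $\gamma$ form a geodesic variation.
The normal component $Y$ of its variation field satisfies $Y(0)=\dot\tau\xi$, $\dot Y(0)\perp\xi$ and $|Y(\rho)|^2=1-\dot\rho^2$.
The second variation formula and \eqref{eq:growth} give
\[
 \ddot\rho=g(Y,\dot Y)(\rho)\geq m|\dot\tau|\sqrt{1-\dot\rho^2}.
\]
If $|\dot\rho|=1$ somewhere, the segment lies on a perpendicular and $\tau$ is constant.
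Otherwise the derivative of $\arcsin\dot\rho$ is at least $m|\dot\tau|$.
In either case, the projection of the segment has length at most $\pi/m$.

Let $y$ be the point of $\gamma$ nearest to $o$, and put $C=\pi/m+\delta/2$.
Assume $d(o,y)>C$.
For $x\in\gamma$, apply the last estimate to the segment $[o,x]$ up to its first point with $\rho=\delta/2$.
This point is within distance $C$ of $y$.
Triangle comparison gives $\angle_o(x,y)\leq\arcsin(C/d(o,y))$.
The constant $C$ does not depend on $\gamma$, so $\xi$ is visually small.
\end{proof}

\section{Some facts on Hadamard manifolds and separation}
\label{app:facts}
A Hadamard manifold $X$ is a complete simply connected Riemannian manifold with $\sec\leq0$.
We used the following standard properties \cite{BGS,EO}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\Hess r^2\geq2g$, and the distance between two geodesics is a convex function of time. Two unit-speed geodesics have the same forward endpoint if and only if this function is bounded on $[0,\infty)$.
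\item The forward endpoint of a geodesic depends continuously on its initial unit vector. If unit vectors $v_j$ converge to $v$ and $t_j\to\infty$, then $\exp(t_jv_j)$ converges to the forward endpoint determined by $v$.
\item Two distinct geodesics with the same pair of endpoints bound a flat totally geodesic strip.
\item The Busemann function $\beta_\zeta$ is convex and $C^1$, and $-\nabla\beta_\zeta$ is the unit vector field pointing to $\zeta$. The map $(\zeta,x)\mapsto\beta_\zeta(x)$ is continuous.
\end{enumerate}
The manifold $X$ is a \term{visibility manifold} if, for every $o\in X$ and $\delta>0$, every geodesic segment sufficiently far from $o$ subtends at $o$ an angle of at most $\delta$ \cite{EO}.

\begin{lemma}
\label{lem:nonseparation}
Let $L$ be a connected manifold of dimension $k\geq2$.
Let $F\subset L$ be a closed subset that is homeomorphic to a closed subset of $(0,1]$.
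Then $L\setminus F$ is dense and path-connected.
\end{lemma}

\begin{proof}
The set $F$ contains no $k$-dimensional ball, so its complement is dense.
We use Alexander cohomology with compact supports and $\Z_2$ coefficients.
Regarding $F$ as a subset of $Y=(0,1]$, we have the exact sequence
\[
 H^j_c(Y)\longrightarrow H^j_c(F)\longrightarrow H^{j+1}_c(Y\setminus F).
\]
For $j\geq1$, the first group vanishes because $Y$ is a half-open interval, and the last vanishes for dimensional reasons.
Thus $H^{k-1}_c(F)=0$.
Duality for closed subsets of a manifold \cite[Section~6.9]{Spanier} gives
\[
 H_1(L,L\setminus F)\cong H^{k-1}_c(F)=0.
\]
The homology sequence of the pair then shows that $L\setminus F$ is path-connected.
\end{proof}

\end{document}
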